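\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Mul}{\mathsf{M}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\Ops}{\mathsf{O}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\sPol}{\mathsf{sPol}}
\newcommand{\wPol}{\mathsf{wPol}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\conf}{\mathsf{conf}}
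\newcommand{\gen}[1]{\langle #1\rangle}

\title{Functional completeness and maximal clones\\ of non-deterministic operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Rosenberg's completeness theorem has no analogue for hyperoperations, that is, for truth-tables whose entries are non-empty sets of values. On every finite set with at least three elements we exhibit continuum many maximal hyperclones, and we prove that functional completeness is undecidable. The bound is sharp, as two elements are known to give just nine maximal hyperclones.

Both answers are reversed when empty entries are allowed. We prove that every finite set carries only finitely many maximal partial hyperclones, that their list can be computed, and that there is an explicit completeness criterion.
\end{abstract}

\section{Introduction}

Recognizing when a given stock of connectives suffices to define all others is one of the oldest problems of many-valued logic. For ordinary truth-tables it is fully solved. A set of operations on a finite set is complete precisely when it lies in no maximal clone. The maximal clones are finite in number by a theorem of Kuznetsov, and they were listed by Post for two values and by Rosenberg in general~\cite{post,ros70,szendrei}. Haddad and Rosenberg obtained a finite list for partial operations as well~\cite{hadros}.

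Truth-tables whose entries are sets of values arise in the study of hyperalgebras~\cite{ros96,drescher} and of non-deterministic logical matrices~\cite{avronlev,baaz}. They are called \emph{hyperoperations} if all entries are non-empty, and \emph{multioperations} in general. Their composition-closed classes are, respectively, the \emph{hyperclones} and the \emph{multiclones} (or \emph{partial hyperclones}). On two elements, Tarasov showed in 1975 that there are nine maximal hyperclones~\cite{tarasov}, and Panteleev found the fifteen maximal multiclones~\cite{pant09}. For larger sets, the study begun by Rosenberg~\cite{ros96} and Romov~\cite{romov98} has produced particular families. The ordinary operations form a maximal hyperclone~\cite{romov98,dpv}, and four of Rosenberg's six kinds of relations give further ones~\cite{machpan,colic}. Some maximal multiclones are also known~\cite{dpv,pant12}, and Romov determined all those which are closed under restriction~\cite{romov06}.

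The general problem, namely to describe the maximal hyperclones and multiclones on a finite set and so obtain a completeness criterion, has remained open beyond two elements (see, for instance, the account in~\cite{badmaev}). As far as we know, it was not even established whether either list is finite. The usual finiteness argument rests on the associativity of composition, which fails here, because making a choice once and using it twice differs from making it twice.\smallskip

In this paper we show that the two problems have opposite answers. For hyperoperations on $k\geq 3$ elements there is no criterion of the expected kind. We construct $2^{\aleph_0}$ maximal hyperclones (Theorem~\ref{continuum}), and prove that completeness of finite sets is undecidable for each such $k$ (Theorem~\ref{undec}). For multioperations we give a criterion with finitely many conditions, for every $k$ (Theorem~\ref{criterion}). It follows that the maximal multiclones are finite in number and can be computed. We describe three families of them exactly. A closed-form list of all of them is not attempted, since it would include a list of all minimal clones.\smallskip

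In the partial case, the key is to study the domains of the members of a multiclone, that is, the conditions it can use to discard unwanted choices. If arbitrary choices can be made but some condition cannot be imposed, then a simulation of bounded arity witnesses this fact. In the total case no choice can be discarded, and the correlations between choices can only be built up one value at a time. We show that three values suffice for these correlations to encode arbitrary labelled graphs. Counter machines were encoded into non-deterministic truth-tables before, by Filipe, Caleiro and Marcelino~\cite{filipe}, to prove that monadicity is undecidable. We share with that work the idea that a misused connective should spoil all that follows, but there the number of values grows with the machine.\smallskip

Section~\ref{sec:prelim} fixes the notions of composition and preservation, and illustrates them. Section~\ref{sec:main} contains the main results on maximal classes, first in the partial case and then in the total case. Section~\ref{sec:apps} applies them to explicit families of maximal multiclones and to the two decision problems. We close, in Section~\ref{sec:conc}, with some remaining questions.

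\section{Multioperations and their clones}\label{sec:prelim}

Throughout, $A=\{0,\dots,k-1\}$ with $k\geq 2$. We write $[n]=\{1,\dots,n\}$, so that $[0]=\emptyset$, and view $n$-tuples as functions on $[n]$ when convenient.

\subsection{Composition and completeness}

A \emph{multioperation} of arity $n\geq 1$ is a function $f:A^n\to\wp(A)$. Its \emph{domain} is $\dom(f)=\{x:f(x)\neq\emptyset\}$ and its \emph{graph} is $\{(x,y):y\in f(x)\}\subseteq A^{n+1}$. It is a \emph{hyperoperation} if $\dom(f)=A^n$. Ordinary \emph{operations} are identified with the multioperations whose values are all singletons. We denote the three resulting sets by $\Mul\supseteq\Hyp\supseteq\Ops$, and the projections by $\pr_i$, leaving their arity implicit. Two multioperations have a special role:
\[\top(x)=A,\qquad\qquad \sqcap(x,y)=\{x\}\cap\{y\}.\]

The \emph{composition} of an $n$-ary $f$ with $m$-ary $g_1,\dots,g_n$ is given by
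\[f[g_1,\dots,g_n](x)=\bigcup\{f(y):y\in g_1(x)\times\dots\times g_n(x)\}.\]
Thus $\pr_1[f,g]$ agrees with $f$ on $\dom(g)$ and is empty elsewhere. Also, for $f$ of arity $n+1$ and $g$ of arity $n$,
\begin{equation}\label{share}
f[\pr_1,\dots,\pr_n,g](x)=\bigcup\{f(x,y):y\in g(x)\}.
\end{equation}

A \emph{multiclone} is a subset of $\Mul$ that contains the projections and is closed under composition. It is a \emph{hyperclone} if contained in $\Hyp$, and a \emph{clone} if contained in $\Ops$. We write $\gen{F}$ for the multiclone generated by $F$. The set $F$ is \emph{$\Mul$-complete} if $\gen F=\Mul$, and \emph{$\Hyp$-complete} if $\gen F=\Hyp$. A multiclone is \emph{proper} if it differs from $\Mul$, a hyperclone is \emph{proper} if it differs from $\Hyp$, and in each case \emph{maximal} means maximal among the proper ones. A clone is \emph{minimal} if its only proper subclone is the clone of projections.

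We fix a binary operation $\sh$ with $\gen{\sh}=\Ops$, which exists by~\cite{webb}. The following facts are known~\cite{romov98,dpv}.

\begin{lemma}\label{generate}
Let $C$ be a multiclone.
\begin{enumerate}
\item[(a)] If $\sh\in C$ and some member of $C$ has a value with at least two elements, then $\Hyp\subseteq C$.
\item[(b)] If $\Hyp\subseteq C$ and some member of $C$ has both empty and non-empty values, then $C=\Mul$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substituting constants into the given member and applying a unary operation, we get the unary hyperoperation with constant value $\{0,1\}$. An operation mapping $\{0,1\}^k$ onto $A$, composed with $k$ copies of it, gives $\top$. For $f\in\Hyp$, choose an operation $g$ with $\{g(x,y):y\in A\}=f(x)$ and use~\eqref{share}.

(b) Let $p\in C$ have $p(a)\neq\emptyset=p(b)$, and let $f\in\Mul$. Choose $f'\in\Hyp$ agreeing with $f$ on $\dom(f)$, and operations $q_i$ such that $(q_1(x),\dots,q_n(x))$ is $a$ on $\dom(f)$ and $b$ elsewhere. Then $f=\pr_1[f',p[q_1,\dots,q_n]]$.
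\end{proof}

Hence $\Hyp$ and $\Mul$ are finitely generated. By Zorn's lemma, in either setting, a set is complete if and only if it is contained in no maximal class.

\subsection{Preservation}

Multioperations act pointwise on powers of $A$. For a set $\Omega$ and a tuple $\bar w=(w_1,\dots,w_n)$ of elements of $A^\Omega$, put $\bar w(\omega)=(w_1(\omega),\dots,w_n(\omega))$ and
\begin{align*}
\im(\bar w)&=\{\bar w(\omega):\omega\in\Omega\}\subseteq A^n,\\
f(\bar w)&=\{w\in A^\Omega:w(\omega)\in f(\bar w(\omega))\text{ for all }\omega\in\Omega\}.
\end{align*}
Let $\rho\subseteq A^\Omega$. We say that $f$ \emph{strongly preserves} $\rho$ if $f(\bar w)\subseteq\rho$ for all $\bar w\in\rho^n$, and that it \emph{weakly preserves} $\rho$ if $f(\bar w)\cap\rho\neq\emptyset$ for all $\bar w\in\rho^n$. Let $\sPol(\rho)$ be the set of multioperations that strongly preserve $\rho$, and $\wPol(\rho)$ the set of hyperoperations that weakly preserve it. The equation defining composition still holds on $A^\Omega$, as choices at different points are independent. Therefore $\sPol(\rho)$ is a multiclone and $\wPol(\rho)$ is a hyperclone. We reserve the word \emph{relation} for the case of finite $\Omega$.

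We also need a third way of defining a class.

\begin{definition}\label{defsim}
For an $m$-ary hyperoperation $e$, the set $\Sim(e)$ consists of the multioperations $f$, of any arity $n$, such that for all $x^1,\dots,x^m\in A^n$,
\begin{equation}\label{sim}
\begin{gathered}
\text{if }x\in e(x^1,\dots,x^m)\text{ and }y_j\in f(x^j)\text{ for each }j\in[m],\\
\text{then }f(x)\cap e(y_1,\dots,y_m)\neq\emptyset.
\end{gathered}
\end{equation}
If $F\subseteq\Sim(e)$ we call $e$ a \emph{simulation} of $F$.
\end{definition}

When $e$ is an operation, \eqref{sim} just says that $e$ preserves the graph of $f$.

\begin{lemma}\label{simfacts}
Let $e\in\Hyp$ and $F\subseteq\Mul$.
\begin{enumerate}
\item[(a)] $\Sim(e)$ is a multiclone containing $\top$.
\item[(b)] The simulations of $F$ form a hyperclone.
\item[(c)] A relation is the domain of a member of $\Sim(e)$ if and only if $e$ strongly preserves it.
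\item[(d)] If $e$ strongly preserves all relations then it is a projection. In particular, $\Sim(e)$ is proper unless $e$ is a projection.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The projections satisfy~\eqref{sim}, and so does $\top$ because $e$ has no empty values. Let $f,g_1,\dots,g_n\in\Sim(e)$, let $x\in e(x^1,\dots,x^m)$, and let $y_j\in f(z^j)$ with $z^j_l\in g_l(x^j)$. Choose $z_l\in g_l(x)\cap e(z^1_l,\dots,z^m_l)$ for each $l$. Then $z\in e(z^1,\dots,z^m)$, so $f(z)\subseteq f[g_1,\dots,g_n](x)$ meets $e(y_1,\dots,y_m)$.

(b) Projections are simulations. Let $d,d_1,\dots,d_s$ be simulations, $f\in F$, $x\in d[d_1,\dots,d_s](x^1,\dots,x^m)$ and $y_j\in f(x^j)$. There are $z^l\in d_l(x^1,\dots,x^m)$ with $x\in d(z^1,\dots,z^s)$. Choose $u_l\in f(z^l)\cap d_l(y_1,\dots,y_m)$. Then $f(x)$ meets $d(u_1,\dots,u_s)\subseteq d[d_1,\dots,d_s](y_1,\dots,y_m)$.

(c) One direction is immediate from~\eqref{sim}. For the other, take the multioperation with value $A$ on the relation and $\emptyset$ elsewhere.

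(d) Since $e$ strongly preserves equality, it is an operation. Since it preserves the relation whose tuples are the tables of the $m$-ary projections, its own table is one of them.
\end{proof}

\subsection{Illustrations}

Two small examples show the phenomena behind our results.

\begin{example}(Sharing a choice).\\
Let $k=2$ and let $+$ be addition modulo $2$. Then $+[\top,\top]=\top$, since the two arguments are chosen independently. However, $+[\pr_1,\pr_1]$ is constantly $0$, and so is $(+[\pr_1,\pr_1])[\top]$. Composition is thus not associative. By repeated use of~\eqref{share}, a unary member of $\gen F$ may be obtained through members of much larger arity, whose arguments hold choices to be used several times.\hfill$\triangle$
\end{example}

\begin{example}(Discarding a choice).\\
Let $p(0)=\{0\}$ and $p(x)=\emptyset$ for $x\neq0$. Then $p[\top]$ is the constant operation $0$, because all other choices are discarded. Hyperoperations cannot do this. Note that $\Sim(\top)$ consists of the hyperoperations together with the everywhere empty multioperations. The entire lattice of hyperclones therefore lies inside one proper multiclone.\hfill$\triangle$
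\end{example}

\section{Maximal classes}\label{sec:main}

We begin with multioperations, which turn out to be the better behaved.

\subsection{The partial case}

The analysis of a multiclone $C$ depends on whether it contains $\top$. Put $\Dom(C)=\{\dom(f):f\in C\}$. This family contains every $A^n$. It is closed under intersection of relations of equal arity, by means of $\pr_1[f,g]$, and under permuting, identifying and adding variables, by composing with projections. Moreover, by~\eqref{share}, if $R\in\Dom(C)$ has arity $n+1$ and $g\in C$ has arity $n$, then
\begin{equation}\label{preimage}
\{x\in A^n:(x,y)\in R\text{ for some }y\in g(x)\}\in\Dom(C).
\end{equation}
Let $\cl(R)$ be the least member of $\Dom(C)$ containing a given relation $R$. Call a multioperation \emph{good} for $C$ if it strongly preserves all members of $\Dom(C)$.

\begin{lemma}\label{good}
Let $u^1,\dots,u^m\in A^N$ and $u\in\cl(\{u^1,\dots,u^m\})$. The $m$-ary multioperation $e$ with graph $\{(u^1_i,\dots,u^m_i,u_i):i\in[N]\}$ is good for $C$.
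\end{lemma}
\begin{proof}
Let $R\in\Dom(C)$ be $n$-ary, $z^1,\dots,z^m\in R$ and $z\in e(z^1,\dots,z^m)$. For each $l\in[n]$ there is $i_l\in[N]$ with $(z^1_l,\dots,z^m_l,z_l)=(u^1_{i_l},\dots,u^m_{i_l},u_{i_l})$. The relation $\{v\in A^N:(v_{i_1},\dots,v_{i_n})\in R\}$ belongs to $\Dom(C)$ and contains every $u^j$. It therefore contains $u$, which means that $z\in R$.
\end{proof}

\begin{lemma}\label{extend}
If $\top\in C$ then the graph of every good multioperation with non-empty domain is contained in the graph of a simulation of $C$.
\end{lemma}
\begin{proof}
Extend the given $m$-ary multioperation to a good one, $e$, whose graph is maximal under inclusion. We check~\eqref{sim} for an $n$-ary $f\in C$. Let $x\in e(x^1,\dots,x^m)$ and $y_j\in f(x^j)$. List the graph of $e$, with repetitions allowed, as $(u^1_i,\dots,u^m_i,u_i)$ for $i\in[N]$. We can arrange that $u^1,\dots,u^m,u$ begin with $x^1,\dots,x^m,x$, respectively. Put
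\begin{align*}
R&=\cl(\{(u^1,y_1),\dots,(u^m,y_m)\}),\\
R'&=\{v\in A^N:(v,y)\in R\text{ for some }y\in f(v_1,\dots,v_n)\}.
\end{align*}
By~\eqref{preimage} we have $R'\in\Dom(C)$, and $R'$ contains every $u^j$. As $e$ is good and $u\in e(u^1,\dots,u^m)$, we get $u\in R'$. So $(u,y)\in R$ for some $y\in f(x)$. By Lemma~\ref{good}, adding $(y_1,\dots,y_m,y)$ to the graph of $e$ yields a good multioperation. Maximality gives $y\in e(y_1,\dots,y_m)$, as required.

Finally, apply~\eqref{sim} to $f=\top$, to any tuple in the graph of $e$, and to arbitrary $y_1,\dots,y_m$. This shows that $e$ is a hyperoperation.
\end{proof}

To bound the arity we use \'Swierczkowski's lemma~\cite{swier}: an operation of arity at least $4$ that becomes a projection whenever two variables are identified agrees with one fixed projection on all tuples having a repeated entry. The related classification of minimal operations into five types was extended to multioperations in~\cite{pouzet}.

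\begin{proposition}\label{withtop}
A proper multiclone containing $\top$ has a simulation of arity at most $\max(3,k)$ which is not a projection.
\end{proposition}
\begin{proof}
Suppose that $\top\in C$ and that all simulations of $C$ are projections. Let $R=\{u^1,\dots,u^m\}$ be a non-empty relation and $u\in\cl(R)$. By Lemmas~\ref{good} and~\ref{extend}, $u\in e(u^1,\dots,u^m)$ for a simulation $e$, so $u\in R$. Thus every non-empty relation is in $\Dom(C)$. If $h$ is $n$-ary with non-empty graph, take $g\in C$ whose domain is that graph. Then
\[h=(\pr_1[\pr_{n+1},g])[\pr_1,\dots,\pr_n,\top[\pr_1]]\in C,\]
and $C=\Mul$ by Lemma~\ref{generate}(b).

Hence a proper $C\ni\top$ has a simulation $e$ that is not a projection. Take one of least arity $m$. By Lemma~\ref{simfacts}(b), identifying any two of its variables gives a projection. If $m>\max(3,k)$ then every $m$-tuple has a repeated entry. In that case $e$ is an operation, and a projection by \'Swierczkowski's lemma, which is a contradiction.
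\end{proof}

In the absence of $\top$ we meet relations of the kind familiar from partial clones~\cite{hadros}. This case amounts to the restriction-closed problem solved by Romov~\cite{romov06}, and we include a short proof in the form that we need. Call a relation $\rho\subseteq A^m$ \emph{non-trivial} if $\emptyset\neq\rho\neq A^m$.

\begin{definition}
A non-trivial relation $\rho\subseteq A^m$, with $1\leq m\leq k$, is \emph{basic} if one of the following holds:
\begin{itemize}
\item[(R)] $\rho$ is invariant under all permutations of its coordinates and contains all tuples with a repeated entry;
\item[(C)] $m\geq2$ and there is $c:A\to[m]$ such that, for each $a\in\rho$, the map $c\circ a$ is a permutation of the coordinates that leaves $\rho$ invariant.
\end{itemize}
\end{definition}

We say that a relation $\tau$ is \emph{derived} from $\sigma$ if it is defined by a conjunction of atoms $\sigma(x_{i_1},\dots,x_{i_N})$, with no quantifiers or equalities. Checking one atom at a time shows that then $\sPol(\sigma)\subseteq\sPol(\tau)$.

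\begin{proposition}\label{withouttop}
A multiclone not containing $\top$ is contained in $\sPol(\rho)$ for some basic relation $\rho$.
\end{proposition}
\begin{proof}
Let $C$ be the multiclone. Let $\sigma\subseteq A^{A\times A}$ consist of those $t$ for which there is a unary $g\in C$ with $t(a,b)\in g(a)$ for all $a,b$. It contains $(a,b)\mapsto a$, but not $(a,b)\mapsto b$, as $\top\notin C$. If $g_1,\dots,g_n$ witness $t_1,\dots,t_n\in\sigma$ and $f\in C$, then $f[g_1,\dots,g_n]$ witnesses every member of $f(t_1,\dots,t_n)$. So $\sigma$ is non-trivial and $C\subseteq\sPol(\sigma)$. It remains to derive a basic relation from $\sigma$.

Suppose that $\sigma$ contains a constant tuple. Take a tuple outside $\sigma$ with the least possible number $m$ of distinct entries, and identify the variables of $\sigma$ at which it has equal entries. The resulting $m$-ary relation is not $A^m$, and it contains a constant tuple and all tuples with a repeated entry. The intersection of its permuted copies satisfies~(R).

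Suppose now that $\sigma$ contains no constant tuple. Take an endomorphism $c$ of the structure $(A,\sigma)$ whose image $B$ has least size. Then $|B|\geq2$. Let $\rho\subseteq A^B$ be the set of homomorphisms from the induced substructure on $B$ to $(A,\sigma)$. This relation is derived from $\sigma$ and contains the inclusion map. For $a\in\rho$, the endomorphism $c\circ a\circ c$ has image $B$ by minimality, so $c\circ a$ permutes $B$. In particular $a$ is injective, and $\rho$ is non-trivial. Since $c\circ a$ is an endomorphism of $B$, composing with it maps $\rho$ injectively into, hence onto, itself. So $\rho$ satisfies~(C).
\end{proof}

The two cases together give the criterion.

\begin{theorem}\label{criterion}
A set $F$ of multioperations is $\Mul$-complete if and only if it is contained in none of the following multiclones:
\begin{itemize}
\item $\sPol(\rho)$, for a basic relation $\rho$;
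\item $\Sim(e)$, for a hyperoperation $e$ of arity at most $\max(3,k)$ which is not a projection.
\end{itemize}
Consequently, there are only finitely many maximal multiclones on $A$, and their list can be computed from $k$.
\end{theorem}
\begin{proof}
The listed classes are proper, by Lemma~\ref{simfacts}(d) and because $\top$ strongly preserves no non-trivial relation. By Propositions~\ref{withtop} and~\ref{withouttop}, every proper multiclone is contained in one of them. So the maximal multiclones are the maximal members of this finite list.

It remains to decide inclusions between the listed classes. If $f\notin\Sim(e)$, as witnessed by $x^1,\dots,x^m,x$, identify those variables $i$ of $f$ that have the same $(x^1_i,\dots,x^m_i,x_i)$. This gives a member of $\gen f$ outside $\Sim(e)$ of arity at most $k^{m+1}$. Likewise, a failure to strongly preserve an $m$-ary relation is witnessed in arity at most $k^m$. Hence each inclusion can be tested on finitely many multioperations.
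\end{proof}

\subsection{The total case}\label{sec:total}

In this subsection we assume that $k\geq3$. We use two kinds of hyperoperations, both of which take the value $A$ whenever their arguments are not of the intended form.

For a non-empty $Z\subseteq A^{n+1}$, let $Z^-$ be its projection to the first $n$ coordinates. The \emph{sampler} $s_Z$, and the \emph{detector} $t_Y$ of a relation $Y\subseteq A^n$, are given by
\[
s_Z(z)=\begin{cases}\{y:(z,y)\in Z\}&\text{if }z\in Z^-\\ A&\text{otherwise,}\end{cases}
\qquad
t_Y(z,x,x')=\begin{cases}\{\sh(x,x')\}&\text{if }z\in Y\\ A&\text{otherwise.}\end{cases}
\]
For $Z\subseteq A$ we take $s_Z$ to be unary, with constant value $Z$.

\begin{definition}
A set $F\subseteq\Hyp$ \emph{samples} a relation if the relation can be obtained from the one-point set $A^0$ by finitely many of the following steps:
\begin{itemize}
\item from $Z$ to $Z\times B$, where $B\subseteq A$ and $s_B\in F$;
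\item from $Z\subseteq A^n$ to $\{(z,y):z\in Z,\ y\in g(z_{i_1},\dots,z_{i_m})\}$, where $g\in F$ and $i_1,\dots,i_m\in[n]$.
\end{itemize}
\end{definition}

In particular, if $F$ samples $Z^-$ and $s_Z\in F$, then $F$ samples $Z$.

\begin{lemma}\label{detect}
Suppose that $F$ samples $Z$, and that for some fixed indices $(z_{i_1},\dots,z_{i_m})\in Y$ for all $z\in Z$. If $t_Y\in F$ then $\sh\in\gen F$.
\end{lemma}
\begin{proof}
We claim that, for every $Z\subseteq A^n$ sampled by $F$ and every $f\in\gen F$ of arity $n+2$, the hyperoperation $(x,x')\mapsto\bigcup_{z\in Z}f(z,x,x')$ is in $\gen F$. This is trivial for $n=0$. In the induction step, the union over the last coordinate is an instance of~\eqref{share}, up to the order of the variables, and the induction hypothesis applies to the result. For $f(z,x,x')=t_Y(z_{i_1},\dots,z_{i_m},x,x')$ the claim gives $\sh$.
\end{proof}

Our maximal hyperclones will have the form $\wPol(\rho)$, for sets $\rho$ in which a single unconstrained point is enough to guarantee preservation.

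\begin{definition}
A non-empty $\rho\subseteq A^\Omega$ is \emph{absorbing} if it omits the constant function $0$, and $f(\bar w)\cap\rho\neq\emptyset$ whenever $f\in\Hyp$, $\bar w\in\rho^n$ and $f(\bar w(\omega))=A$ for some $\omega\in\Omega$.

A \emph{symmetry} of $\rho$ is a permutation $\pi$ of $\Omega$ with $\{w\circ\pi:w\in\rho\}=\rho$. A tuple $\bar u\in\rho^n$, $n\geq1$, is an \emph{anchor} if $\wPol(\rho)$ samples $\im(\bar u)$, and every $\bar v\in\rho^n$ with $\im(\bar v)\subseteq\im(\bar u)$ equals $\bar u\circ\pi$ for some symmetry $\pi$.
\end{definition}

If $\rho$ is absorbing then $\wPol(\rho)$ contains $\top$ and is proper, as it omits the constant operation $0$. The definition also gives two membership tests:
\begin{itemize}
\item[(S)] $s_Z\in\wPol(\rho)$ if for every $\bar w\in\rho^n$ with $\im(\bar w)\subseteq Z^-$ there is $w\in\rho$ with $\im(\bar w,w)\subseteq Z$;
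\item[(T)] $t_Y\in\wPol(\rho)$ if no $\bar w\in\rho^n$ has $\im(\bar w)\subseteq Y$.
\end{itemize}

\begin{proposition}\label{maxtest}
Let $\rho$ be absorbing. Suppose that for every finite tuple $\bar w$ from $\rho$ there is an anchor $\bar u$ such that $\bar u(\omega)$ determines $\bar w(\omega)$. Then $\wPol(\rho)$ is a maximal hyperclone.
\end{proposition}
\begin{proof}
Let $g\in\Hyp\setminus\wPol(\rho)$ and $C=\gen{\wPol(\rho)\cup\{g\}}$. Take $\bar w\in\rho^m$ with $g(\bar w)\cap\rho=\emptyset$, and a corresponding anchor $\bar u$. With $Z=\im(\bar u)$, there are maps $\varphi_i:Z\to A$ such that $w_i(\omega)=\varphi_i(\bar u(\omega))$. Let $s_i$ be the sampler of the graph of $\varphi_i$. It is in $\wPol(\rho)$ by~(S), since a tuple $\bar u\circ\pi$ can be extended by $w_i\circ\pi$.

Thus $g'=g[s_1,\dots,s_m]\in C$, and $g'(\bar u)=g(\bar w)$. The hyperclone $C$ samples $Z$, and hence also
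\[Y=\{(z,y):z\in Z,\ y\in g'(z)\}.\]
Suppose that $\im(\bar v,w)\subseteq Y$ for some $\bar v,w$ from $\rho$. Then $\bar v=\bar u\circ\pi$ for a symmetry $\pi$, and $w\circ\pi^{-1}\in g'(\bar u)\cap\rho$, which is impossible. So $t_Y\in\wPol(\rho)$ by~(T). Now Lemma~\ref{detect} gives $\sh\in C$, and Lemma~\ref{generate}(a) gives $C=\Hyp$.
\end{proof}

This already rules out a finite list, even among hyperclones defined by relations of finite arity. For $j\geq0$, let $B_j$ be the set of tuples in $\{0,2\}^j$ with at most one entry $2$.

\begin{example}\label{finitary}(Infinitely many maximal hyperclones).\\
For $r\geq2$ and $i\in[r]$, let $p_i\in A^r$ have $2$ in position $i$ and $0$ elsewhere, and put
\[\rho_r=\{p_1,\dots,p_r\}\cup(A^r\setminus\{0,2\}^r).\]
This relation is absorbing, since we can choose the value $1$ at an unconstrained point. A $j$-tuple from $\rho_r$ has image inside $B_j$ exactly when it consists of distinct $p_i$. By~(S), $\wPol(\rho_r)$ therefore contains $s_{B_1},\dots,s_{B_r}$, as well as $s_E$ for $E=\im(p_1,\dots,p_r)$, where $E^-=B_{r-1}$. All permutations of $[r]$ are symmetries, so $(p_1,\dots,p_r)$ is an anchor. As it separates the points of $[r]$, Proposition~\ref{maxtest} shows that $\wPol(\rho_r)$ is maximal.

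The only member of $s_{B_{r+1}}(p_1,\dots,p_r)$ is the constant tuple $0$. Hence $s_{B_{r+1}}$ lies outside $\wPol(\rho_r)$, but inside $\wPol(\rho_{r'})$ for all $r'>r$, and these maximal hyperclones are pairwise distinct.\hfill$\triangle$
\end{example}

To go further we encode graphs. Fix $r\geq1$. From now on, a \emph{labelled graph} is an undirected loopless graph whose vertices $v$ carry labels $\ell(v)\in\{0,\dots,r\}$. \emph{Homomorphisms} preserve edges and labels, and need not be injective. A finite labelled graph $K$ is taken to have vertex set $[n]$, with $n\geq0$. Its \emph{code} $Z_K\subseteq A^{r+n}$ consists of the following tuples $(x_1,\dots,x_r,y_1,\dots,y_n)$, with $x\in\{0,2\}^r$ and $y\in\{0,1\}^n$:
\begin{itemize}
\item for each $i\in[r]$, the tuple in which $x_j=2$ iff $j=i$, and $y_v=1$ iff $i\leq\ell(v)$;
\item for each independent set $I$ of $K$, the tuple in which all $x_j=0$, and $y_v=1$ iff $v\in I$.
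\end{itemize}
Tuples of the first kind record the labels, and those of the second kind record the edges. The code of the empty graph is $B_r$. We abbreviate $s_{Z_K}$ and $t_{Z_K}$ to $s_K$ and $t_K$. For $n\geq1$, let $K^-$ be $K$ without its last vertex, so that $(Z_K)^-=Z_{K^-}$.

\begin{lemma}\label{fire}
Let $J,K$ be finite labelled graphs, and suppose that $F$ samples $Z_J$.
\begin{enumerate}
\item[(a)] If $t_K\in F$ and there is a homomorphism $K\to J$, then $\sh\in\gen F$.
\item[(b)] Let $K$ have last vertex $n$, let $s_K\in F$, and let $h:K^-\to J$ be a homomorphism. Form $J'$ by adding to $J$ a vertex with the label of $n$, adjacent exactly to the images of the neighbours of $n$. Then $F$ samples $Z_{J'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism $h:K\to J$ preserves labels, and preimages of independent sets are independent. So $(x,y)\in Z_J$ implies $(x,y\circ h)\in Z_K$, and (a) follows from Lemma~\ref{detect}.

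For (b), extend each $(x,y)\in Z_J$ by the values of $s_K(x,y\circ h)$, noting that $(x,y\circ h)\in Z_{K^-}$. For the tuple of $i\in[r]$, the only value is $1$ if $i\leq\ell(n)$, and $0$ otherwise. For the tuple of an independent set $I$, the values are $0$ and $1$ if $h^{-1}(I)$ contains no neighbour of $n$, and just $0$ otherwise. The result is $Z_{J'}$.
\end{proof}

We must now show that these hyperoperations cannot be misused. Call a labelled graph $G$ \emph{spacious} if for every finite set $U$ of vertices there is a vertex outside $U$ with no neighbour in $U$. Let $\Omega_G$ be the disjoint union of $[r]$ and the set of finite independent sets of $G$. For $i\in[r]$, and for a vertex $v$ and a set $L\subseteq[r]$ with $|L|=\ell(v)$, define functions on $\Omega_G$ by
\[
p_i(\omega)=\begin{cases}2&\text{if }\omega=i\\0&\text{otherwise,}\end{cases}
\qquad
q_{v,L}(\omega)=\begin{cases}1&\text{if }\omega\in L\\ 1&\text{if }\omega\text{ is an independent set containing }v\\0&\text{otherwise.}\end{cases}
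\]
A function $w:\Omega_G\to A$ is \emph{local} if there is a finite set $U$ of vertices, called a \emph{support}, such that for independent sets $I$ the value $w(I)$ depends only on $I\cap U$. It is \emph{wild} if its image is contained neither in $\{0,1\}$ nor in $\{0,2\}$.

\begin{definition}
The set $\rho_G\subseteq A^{\Omega_G}$ consists of all the $p_i$, all the $q_{v,L}$, and all wild local functions. We put $H_G=\wPol(\rho_G)$.
\end{definition}

All members of $\rho_G$ are local. Every permutation of $[r]$, extended by the identity on independent sets, is a symmetry of $\rho_G$.

\begin{lemma}\label{absorb}
If $G$ is spacious then $\rho_G$ is absorbing.
\end{lemma}
\begin{proof}
The constant function $0$ is not in $\rho_G$, since it is not wild, $p_i(i)=2$ and $q_{v,L}(\{v\})=1$. Let $f(\bar w(\omega))=A$, and let $U$ be a common support of $\bar w$. The function $w(\omega')=\min f(\bar w(\omega'))$ is a local member of $f(\bar w)$. We alter it only at points where the value of $f$ is $A$.

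Suppose that $\omega=i\in[r]$. If $w$ vanishes at all other points, we set $w(i)=2$ and obtain $p_i$. Otherwise $w$ takes a value $a\neq0$ at another point. We set $w(i)=2$ if $a=1$, and $w(i)=1$ if $a\neq1$, obtaining a wild local function.

Suppose that $\omega$ is an independent set $I$. Take $v\notin U$ with no neighbour in $U$. At the independent sets $I'$ with $I'\cap U=I\cap U$ the value of $f$ is $A$, and there we set $w(I')=2$ if $v\in I'$ and $w(I')=1$ otherwise. The result is local. It is wild because both $I\cap U$ and $(I\cap U)\cup\{v\}$ are independent.
\end{proof}

For a finite labelled graph $K$ on $[n]$ and a homomorphism $h:K\to G$, put
\[\bar u_h=(p_1,\dots,p_r,\ q_{h(1),[\ell(1)]},\dots,q_{h(n),[\ell(n)]}).\]

\begin{lemma}\label{read}
A tuple $\bar w\in\rho_G^{\,r+n}$ has $\im(\bar w)\subseteq Z_K$ if and only if $\bar w=\bar u_h\circ\pi$ for a homomorphism $h:K\to G$ and a permutation $\pi$ of $[r]$.
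\end{lemma}
\begin{proof}
The tuple $\bar u_h$ sends $i\in[r]$ to the tuple of $i$ in $Z_K$, and an independent set $I$ to the tuple of $h^{-1}(I)$. This proves one direction.

Conversely, let $\im(\bar w)\subseteq Z_K$. The first $r$ entries of $\bar w$ take values in $\{0,2\}$, so they are among the $p_i$. They are distinct, as no two are $2$ at the same point. After composing with a permutation of $[r]$, we may assume that they are $p_1,\dots,p_r$. The entry corresponding to a vertex $v$ of $K$ takes values in $\{0,1\}$, so it is $q_{h(v),L_v}$ for some vertex $h(v)$ of $G$. Evaluating at $i\in[r]$ shows that $i\in L_v$ iff $i\leq\ell(v)$. Hence $L_v=[\ell(v)]$, and $h(v)$ has label $|L_v|=\ell(v)$. Finally, let $vv'$ be an edge of $K$. If $h(v)$ and $h(v')$ were equal or non-adjacent, evaluating $\bar w$ at the independent set $\{h(v),h(v')\}$ would give a tuple outside $Z_K$. So $h$ is a homomorphism.
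\end{proof}

We say that $G$ \emph{satisfies} a non-empty finite labelled graph $K$ if every homomorphism $K^-\to G$ extends to $K$. We say that $G$ \emph{omits} $K$ if there is no homomorphism $K\to G$.

\begin{corollary}\label{sound}
If $G$ is spacious then $H_G$ is a proper hyperclone. It contains $s_{B_1},\dots,s_{B_r}$, every $s_K$ such that $G$ satisfies $K$, and every $t_K$ such that $G$ omits~$K$.
\end{corollary}
\begin{proof}
By Lemma~\ref{absorb}, $H_G$ is proper and we may use (S) and (T). For $j\leq r$, a tuple from $\rho_G$ with image inside $B_{j-1}$ consists of $j-1$ distinct $p_i$, and can be extended by another one. The claims about $s_K$ and $t_K$ follow from Lemma~\ref{read}.
\end{proof}

\begin{theorem}\label{continuum}
On every finite set with at least three elements there are exactly $2^{\aleph_0}$ maximal hyperclones.
\end{theorem}
\begin{proof}
There are no more than that, as $\Hyp$ is countable. Let $r=3$. Consider the infinite paths $G$ with vertices $1,2,3,\dots$ and edges $\{n,n+1\}$, labelled so that
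\[\ell(1)=0,\qquad\ell(n)\in\{1,2,3\}\text{ for }n\geq2,\qquad\ell(n+2)\neq\ell(n)\text{ for }n\geq1.\]
There are $2^{\aleph_0}$ of them, all spacious. We show that the hyperclones $H_G$ are maximal and pairwise distinct.

Let $G_n$ be the subgraph on $[n]$. The inclusion $\iota_n$ is the only homomorphism $G_n\to G$. Indeed, $1$ is the only vertex with label $0$, and $j+1$ is the only neighbour of $j$ with label $\ell(j+1)$. So $G$ satisfies every $G_n$ with $n\geq1$. By Corollary~\ref{sound}, $H_G$ samples $B_r=Z_{G_0}$, and then successively every $Z_{G_n}=\im(\bar u_{\iota_n})$. By Lemma~\ref{read}, each $\bar u_{\iota_n}$ is thus an anchor. Its value at a point tells whether that point is in $[r]$, and determines the point if so. For an independent set $I$, it determines $I\cap[n]$. Hence it determines every function with support $[n]$. Any finite tuple from $\rho_G$ has such a support, so $H_G$ is maximal by Proposition~\ref{maxtest}.

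Let $G'$ be another such path, whose labelling $\ell'$ first differs from $\ell$ at $n$. A homomorphism $G'_n\to G$ must be the identity on $[n-1]$, and so must send $n$ to $n$ or, if $n\geq3$, to $n-2$. Both are impossible, as $\ell(n)\neq\ell'(n)$ and $\ell(n-2)=\ell'(n-2)\neq\ell'(n)$. Hence $G$ omits $G'_n$, and $t_{G'_n}\in H_G$. On the other hand, $H_{G'}$ is proper, contains $\top$ and samples $Z_{G'_n}$, so $t_{G'_n}\notin H_{G'}$ by Lemmas~\ref{detect} and~\ref{generate}(a).
\end{proof}

\section{Examples and applications}\label{sec:apps}

We now use the tools of the previous section to identify concrete maximal multiclones, and to settle the two decision problems.

\subsection{Explicit maximal multiclones}

Let $k\geq2$ again. Some classes in Theorem~\ref{criterion} are redundant, but in three cases we can say exactly which are maximal. Part~(a) below corresponds to Romov's list~\cite{romov06}. Part~(b) is essentially the classical Galois connection, from which we use that an operation preserving all relations preserved by an operation $p$ belongs to $\gen p$~\cite{geiger,bkkr}.

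Call a unary hyperoperation $e$ \emph{reduced} if it is not the identity and $b\in e(b)\subseteq e(a)$ whenever $b\in e(a)$.

\begin{proposition}\label{explicit}
The following hold.
\begin{enumerate}
\item[(a)] The maximal multiclones not containing $\top$ are exactly the $\sPol(\rho)$ with $\rho$ basic. Each determines $\rho$ up to the order of its coordinates.
\item[(b)] The maximal multiclones containing $\top$ and $\sqcap$ are exactly the $\Sim(p)$ with $p$ an operation generating a minimal clone. Each determines $\gen p$.
\item[(c)] For every reduced $e$, the multiclone $\Sim(e)$ is maximal and determines $e$. Every maximal multiclone having a unary simulation which is not a permutation is of this form.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\rho\subseteq A^m$ be basic, and let $\sigma\subseteq A^N$ be non-trivial with $\sPol(\rho)\subseteq\sPol(\sigma)$. We claim that $\rho$ is defined by a single $\sigma$-atom.

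First, $\sigma$ is the conjunction of the $\rho$-atoms that hold throughout $\sigma$. To see this, let $b\in A^N$ satisfy those atoms. Write the tuples of $\sigma$ as the columns of a matrix with rows $z^1,\dots,z^N$, and put $f(z)=\{b_i:z^i=z\}$. The assumption on $b$ says that $f\in\sPol(\rho)$. So $f\in\sPol(\sigma)$, and $b\in\sigma$.

In case (R), one of these atoms has distinct variables, as $\sigma\neq A^N$. Rename them $y_1,\dots,y_m$ and replace all other variables by $y_1$. Each atom then becomes either true or equivalent to $\rho(y_1,\dots,y_m)$. In case (C), take $b\in\sigma$ and replace the $i$-th variable by $y_{c(b_i)}$. Each atom becomes equivalent to $\rho(y_1,\dots,y_m)$, and there is at least one. This proves the claim, which gives $\sPol(\sigma)=\sPol(\rho)$.

Now let $C\supseteq\sPol(\rho)$ be proper. The restriction of a projection to any relation is in $\sPol(\rho)$, so all simulations of $C$ are projections, by Lemma~\ref{simfacts}(c,d). By Theorem~\ref{criterion}, $C\subseteq\sPol(\sigma)$ for a basic $\sigma$, and thus $C=\sPol(\rho)$. Proposition~\ref{withouttop} shows that there are no other maximal multiclones without $\top$. If two basic relations define the same multiclone, then each is given by a single atom of the other. As basic relations depend on all their coordinates, these atoms just permute the variables.

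(b) For an operation $p$ we have $\top,\sqcap\in\Sim(p)$. If $\Sim(p)\subseteq\Sim(e)$ then, by Lemma~\ref{simfacts}(c), $e$ strongly preserves every relation preserved by $p$, including equality, so $e\in\gen p$. Conversely, $e\in\gen p$ implies $\Sim(p)\subseteq\Sim(e)$ by Lemma~\ref{simfacts}(b). By Proposition~\ref{withtop}, it follows that $\Sim(p)$ is maximal exactly when $\gen p$ is minimal, and that it determines $\gen p$. Finally, a maximal multiclone containing $\top$ and $\sqcap$ is some $\Sim(e)$, and $e$ is an operation because it strongly preserves $\dom(\sqcap)$.

(c) Let $e$ be reduced. For $b\in e(a)$ and a relation $R$, let $f_{R,a,b}$ take the value $\{a,b\}$ on $R$ and $\{b\}$ elsewhere. It is in $\Sim(e)$, since $b\in e(a)\cap e(b)$. Let $C\supseteq\Sim(e)$ be proper, let $d$ be a simulation of $C$ that is not a projection, and put $d_1(x)=d(x,\dots,x)$, again a simulation of $C$.

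Suppose that $d_1$ is the identity, and choose $b\in e(a)$ with $b\neq a$. Applying~\eqref{sim} to $d$ and $f_{R,a,b}$, with all $y_j=a$, shows that $d$ strongly preserves every $R$, contrary to Lemma~\ref{simfacts}(d). So there are $x\neq x'$ with $x'\in d_1(x)$. For $b\in e(a)$, applying~\eqref{sim} to $d_1$ and $f_{\{x\},a,b}$ gives $b\in d_1(a)$. Conversely, the relation $\{(x,a)\}\cup(e(x)\times e(a))$ is strongly preserved by $e$, hence by $d_1$. So it contains $(x',b)$ for every $b\in d_1(a)$, and thus $b\in e(a)$. We conclude that $d_1=e$ and $C=\Sim(e)$. The same argument shows that $e$ is the only unary simulation of $\Sim(e)$ other than the identity.

Finally, let a maximal $C$ have a unary simulation which is not a permutation. Some power $d$ of it satisfies $d[d]=d$, and $d$ is not the identity, since the only invertible unary hyperoperations are the permutations. Put $e(a)=\{b\in d(a):b\in d(b)\}$. Every sequence with $b_1\in d(a)$ and $b_{i+1}\in d(b_i)$ repeats a term, and that term is in $e(a)$. So $e$ is a hyperoperation. It is reduced, because if it were the identity we would have $e=d$. If $f\in C$, $x'\in e(x)$ and $a\in f(x)$, then such a sequence can be chosen inside $f(x')$, since $x'\in d(x)\cap d(x')$. Hence $C\subseteq\Sim(e)$, and equality holds by maximality.
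\end{proof}

\begin{example}(Two elements).\\
For $k=2$ the basic relations are, up to the order of coordinates, $\{0\}$, $\{1\}$, equality, $\{(0,1)\}$ and $\{(0,1),(1,0)\}$. There are seven minimal clones~\cite{post}. There are three reduced hyperoperations that are not operations, with graphs $\leq$, $\geq$ and $A^2$. Proposition~\ref{explicit} thus yields $5+7+3=15$ maximal multiclones, which is the number found by Panteleev~\cite{pant09}.\hfill$\triangle$
\end{example}

On larger sets the three families are not exhaustive.

\begin{example}(Binary choice).\\
Let $k\geq3$ and $\sqcup(x,y)=\{x,y\}$. Every unary multioperation is in $\Sim(\sqcup)$. Let $e$ be an $m$-ary simulation of $\Sim(\sqcup)$, and put $\mathcal J=\{x^{-1}(a):x\in A^m,\ a\in e(x)\}$. Applying~\eqref{sim} to the unary multioperation with graph $\{(x_j,y_j):j\in[m]\}$ shows that, for all $J\in\mathcal J$ and $y\in A^m$, there is $j\in J$ with $y_j\in e(y)$. In particular $\emptyset\notin\mathcal J$.

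If $J\in\mathcal J$ is split in two parts, take $y$ to be $0$ and $1$ on the parts and $2$ elsewhere. We see that one of the parts is in $\mathcal J$. Hence every $J\in\mathcal J$ meets $J_0=\{j:\{j\}\in\mathcal J\}$, and it follows that $e(y)=\{y_j:j\in J_0\}$. So $e$ is a projection, or yields $\sqcup$ by identification of variables. By Proposition~\ref{withtop}, $\Sim(\sqcup)$ is maximal. It contains $\top$ but not $\sqcap$, and its only unary simulation is the identity.\hfill$\triangle$
\end{example}

\subsection{Deciding completeness}

In both decision problems, the input is a finite set of multioperations given by their tables.

\subsubsection{Deciding completeness of multioperations}

Here the answer can be read off from Theorem~\ref{criterion}.

\begin{corollary}
$\Mul$-completeness is decidable, uniformly in $k$. For each fixed $k$ it is decidable in polynomial time.
\end{corollary}
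\begin{proof}
There are finitely many conditions to test. For fixed $k$, testing an $n$-ary multioperation against an $m$-ary relation or simulation involves $O((k^n)^{m+1})$ cases, where $m\leq\max(3,k)$ and the table has $k^n$ entries.
\end{proof}

\subsubsection{Deciding completeness of hyperoperations}

Let $k\geq3$. Given sets $\mathcal R$ and $\mathcal P$ of non-empty finite labelled graphs, with all labels below $r$, put
\[F(\mathcal R,\mathcal P)=\{s_{B_1},\dots,s_{B_r}\}\cup\{s_K:K\in\mathcal R\}\cup\{t_K:K\in\mathcal P\}.\]
A \emph{model} of $(\mathcal R,\mathcal P)$ is a labelled graph that satisfies all members of $\mathcal R$ and omits all members of $\mathcal P$. The next proof uses the chase procedure of database theory~\cite{beeri}.

\begin{proposition}\label{model}
$F(\mathcal R,\mathcal P)$ is $\Hyp$-complete if and only if $(\mathcal R,\mathcal P)$ has no model.
\end{proposition}
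\begin{proof}
Write $F=F(\mathcal R,\mathcal P)$. Adding infinitely many isolated vertices with the unused label $r$ to a model gives a spacious model $G$. Then $F\subseteq H_G\neq\Hyp$ by Corollary~\ref{sound}.

Conversely, $F$ samples the code $B_r$ of the empty graph. Starting there, apply Lemma~\ref{fire}(b) repeatedly. Do so in such an order that, for each $K\in\mathcal R$, every homomorphism from $K^-$ to a graph already built is eventually treated. We get a chain of finite labelled graphs whose codes are sampled by $F$, and whose union satisfies all members of $\mathcal R$. If there is no model then some $K\in\mathcal P$ maps to the union, hence to a member of the chain. By Lemma~\ref{fire}(a), $\sh\in\gen F$. As $s_{B_1}$ has the value $\{0,2\}$, Lemma~\ref{generate}(a) gives $\gen F=\Hyp$.
\end{proof}

A \emph{two-counter machine} has finitely many states, including an initial state $q_0$ and a halting state. At any non-halting state $q$, it either increments a given counter and goes to a state $q'$, or it tests a given counter. In a test it goes to $q'$ if the counter is zero, and otherwise decrements it and goes to $q''$. Whether such a machine halts from $(q_0,0,0)$ is $\Sigma^0_1$-complete~\cite{minsky}.

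\begin{theorem}\label{undec}
On each fixed finite set with at least three elements, $\Hyp$-completeness of finite sets of hyperoperations is $\Sigma^0_1$-complete, and in particular undecidable.
\end{theorem}
\begin{proof}
The problem is in $\Sigma^0_1$, as one can enumerate $\gen F$ and wait for $\sh$ and $\top$. For hardness, fix a two-counter machine. As labels $0,\dots,r-1$ we use its states, together with symbols $\mathsf z_c,\mathsf a_c,\mathsf b_c,\mathsf d_c$ for $c\in\{1,2\}$. In a labelled graph, write
\begin{itemize}
\item $\zero_c(x)$ if $x$ has label $\mathsf a_c$ and a neighbour with label $\mathsf z_c$;
\item $\suc_c(x,x')$ if there is a walk from $x$ to $x'$ with successive labels $\mathsf a_c,\mathsf b_c,\mathsf d_c,\mathsf a_c$;
\item $\conf_q(x,y)$ if $x,y$ have labels $\mathsf a_1,\mathsf a_2$ and a common neighbour with label $q$.
\end{itemize}
Consider the following requirements:
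\begin{enumerate}
\item[(i)] for each $c$, some vertex has label $\mathsf z_c$;
\item[(ii)] for each $c$, every vertex with label $\mathsf z_c$, $\mathsf a_c$, $\mathsf b_c$ or $\mathsf d_c$ has a neighbour with label $\mathsf a_c$, $\mathsf b_c$, $\mathsf d_c$ or $\mathsf a_c$, respectively;
\item[(iii)] $\zero_1(x)$ and $\zero_2(y)$ imply $\conf_{q_0}(x,y)$;
\item[(iv)] if $q$ increments the first counter, then $\conf_q(x,y)$ and $\suc_1(x,x')$ imply $\conf_{q'}(x',y)$;
\item[(v)] if $q$ tests the first counter, then $\conf_q(x,y)$ and $\zero_1(x)$ imply $\conf_{q'}(x,y)$, while $\conf_q(x,y)$ and $\suc_1(x',x)$ imply $\conf_{q''}(x',y)$;
\item[(vi)] the analogues of (iv) and (v) for the second counter.
\end{enumerate}
Each individual requirement says that the graph satisfies a certain finite labelled graph $K$. Here $K^-$ consists of the vertices and edges mentioned in the premises, including their witnesses, and the last vertex is the one required to exist. Let $\mathcal R$ be this finite set of graphs, and let $\mathcal P$ consist of a single vertex labelled by the halting state. The set $F(\mathcal R,\mathcal P)$ is computable from the machine.

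Suppose that a graph meets the requirements. By (i) and (ii), it has vertices $x^c_0,x^c_1,\dots$ with $\zero_c(x^c_0)$ and $\suc_c(x^c_n,x^c_{n+1})$. By induction, $\conf_q(x^1_m,x^2_n)$ holds for each configuration $(q,m,n)$ of the run. So there is no model if the machine halts.

Suppose that it does not halt. Take, for each $c$, an infinite path labelled $\mathsf z_c,\mathsf a_c,\mathsf b_c,\mathsf d_c,\mathsf a_c,\mathsf b_c,\mathsf d_c,\dots$, and let $x^c_0,x^c_1,\dots$ be its vertices with label $\mathsf a_c$. For each configuration $(q,m,n)$ of the run, add a vertex with label $q$ adjacent to $x^1_m$ and $x^2_n$. In this graph, $\zero_c$ holds only of $x^c_0$, and $\suc_c$ holds exactly of the pairs $(x^c_n,x^c_{n+1})$. Also, $\conf_q(x^1_m,x^2_n)$ holds exactly when $(q,m,n)$ occurs in the run. So the graph is a model.

By Proposition~\ref{model}, $F(\mathcal R,\mathcal P)$ is $\Hyp$-complete if and only if the machine halts.
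\end{proof}

Thus relations of finite arity, as in Example~\ref{finitary}, do not even account for all finite incomplete sets.

\begin{corollary}
For $k\geq3$, some finite set of hyperoperations is not $\Hyp$-complete, and yet is contained in no proper hyperclone $\wPol(\rho)$ with $\rho$ of finite arity.
\end{corollary}
\begin{proof}
As $\top$ weakly preserves every relation, $\wPol(\rho)$ is proper exactly when $\sh$ does not preserve $\rho$. If the claim failed, a search through all relations would therefore semi-decide incompleteness, contradicting Theorem~\ref{undec}.
\end{proof}

The theorem can also be stated for non-deterministic matrices~\cite{avronlev}. Interpret finitely many connectives by a set $F$ of hyperoperations. A \emph{valuation} $v$ assigns to each formula a value which the table of its main connective allows, given the values of its immediate subformulas. A formula $\varphi$ in the variables $\xi_1,\dots,\xi_n$ \emph{expresses} the hyperoperation $|\varphi|(x)=\{v(\varphi):v(\xi_i)=x_i\text{ for all }i\}$.

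\begin{corollary}
For each $k\geq3$, it is undecidable whether a $k$-valued non-deterministic matrix expresses all operations on its set of values.
\end{corollary}
\begin{proof}
By Theorem~\ref{undec} and Lemma~\ref{generate}(a), it suffices to show that an operation is expressed if and only if it lies in $\gen F$.

Let $\psi$ result from $\varphi$ by replacing all occurrences of a subformula $g(\xi_{i_1},\dots,\xi_{i_m})$ by $\xi_{n+1}$. Every assignment to subformulas that respects the tables extends to a valuation, so $|\varphi|=|\psi|[\pr_1,\dots,\pr_n,g[\pr_{i_1},\dots,\pr_{i_m}]]$. By induction on the number of compound subformulas, $|\varphi|\in\gen F$.

Conversely, $|\varphi(\psi_1,\dots,\psi_n)|$ is pointwise included in $|\varphi|[|\psi_1|,\dots,|\psi_n|]$. So the hyperoperations that pointwise include an expressed one form a hyperclone containing $F$. An operation in this hyperclone is itself expressed.
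\end{proof}

\section{Conclusion}\label{sec:conc}

For total non-deterministic truth-tables, the finite completeness criterion on two values is an exception. From three values on there are continuum many maximal hyperclones, infinitely many of which are defined by relations of finite arity, and no algorithm recognizes the complete sets. Allowing empty entries restores a finite and effective criterion on every finite set.

Some questions remain. The maximal multiclones outside Proposition~\ref{explicit} can be computed for each $k$, but we do not have an intrinsic description of the simulations that define them. We have also not determined the complexity of $\Mul$-completeness when $k$ is part of the input. On the total side, our reduction produces several hyperoperations, and it would be interesting to know whether completeness of a single hyperoperation on three elements is already undecidable.

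\end{document}
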